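\documentclass[twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\on}{\mathit{on}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[A fixed contour for symplectic circle quotients]
{A fixed contour for the Hilbert series of a linear symplectic circle quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Herbig and Seaton for the Hilbert
series of a linear symplectic circle quotient and for its first four Laurent
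coefficients at $x=1$. The substitution $z=\zeta x^u$ in Molien's integral
moves the relevant poles to positions that do not depend on $x$, so the Laurent
expansion can be carried out under the integral sign. Repeated weights need no
separate treatment. The coefficients come out as integrals of positive rational
functions, which a Vandermonde determinant converts into Schur polynomials.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}
\label{sec:Intro}

This note concerns an invariant that is used to distinguish symplectic
quotients from quotients by finite groups, namely the Hilbert series of the
algebra of regular functions. For a unitary representation of the circle,
Herbig and Seaton wrote this series as a limit of sums over roots of unity
\cite[Theorem 3.1]{HS}. From this they derived their main result
\cite[Theorem 5.1]{HS}, which expresses the first four Laurent coefficients
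$\gamma_0,\dots,\gamma_3$ at $x=1$ by Schur polynomials in the weights. The
resulting positivity of $\gamma_0$ and $\gamma_2$ \cite[Corollary 5.2]{HS}
enters their impossibility theorem \cite{HSImp}. We reprove these three
statements from \cite{HS} as Theorem \ref{thrm:Hilb}, Theorem
\ref{thrm:Laurent}, and Corollary \ref{cor:Positive}, without using any result
of that paper.

Most of the work in \cite{HS} is caused by weights of equal absolute value,
which give Molien's integrand multiple poles. These poles are split by means of
auxiliary variables, the sum of the residues is shown to have an alternating
numerator, and the limit in the auxiliary variables is rewritten as a limit in
the weights. Each residue is then expanded at $x=1$, and a further argument
interchanges this expansion with the limit. The same scheme is applied to
general circle invariants in \cite{CHHS}. The multigraded series of
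\cite{BHHKSW} has no degeneracies, but the passage to one variable again takes
an analytic continuation argument, that of \cite[Section 3.3]{HHSTorus}.

Here we leave the multiple poles as they are. They lie at points
$z=\zeta x^{1/a_j}$, where $\zeta$ is a root of unity and $a_j$ is a weight. In
the coordinate $u$ given by $z=\zeta x^u$ they lie at $u=1/a_j$ for every $x$.
One circle therefore surrounds them as $x\to1$, and on this circle a Taylor
expansion of second order gives all four coefficients (Lemma
\ref{lem:Integrals}). No residue of Molien's integrand is evaluated in this
argument, and Theorem \ref{thrm:Laurent} no longer depends on Theorem
\ref{thrm:Hilb}. The latter follows from the same substitution, because in the
coordinate $u$ the weights may be varied through real values.

Several ingredients are borrowed. Starting from Molien's formula, sorting the
roots of unity $\zeta$ by the number of $j$ with $\zeta^{a_j}\ne1$, and the
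cofactor expansion in Lemma \ref{lem:Schur} are all as in \cite{HS}. That
$\gamma_1=0$ and $\gamma_2=\gamma_3$ reflect a symmetry under $x\mapsto1/x$ is
due to Herbig, Herden, and Seaton \cite{HHSComp}. Taking residues in an
exponential coordinate at each root of unity goes back to Sylvester's waves;
see \cite{OSullivan}. The integral that we obtain for $\gamma_0$ is known from
volume computations, for hyperplane sections of the cross-polytope
\cite{MeyerPajor} and for abelian hyperk\"ahler quotients \cite{LeeYee,Yee}.
For binary forms, integral representations of the leading coefficient are
discussed in \cite{BedratyukIlash}. Our contribution is the use of a fixed
contour to obtain both theorems for all weights at once.

Section \ref{sec:Background} fixes notation and recalls Molien's formula.
Section \ref{sec:Hilb} makes the substitution and deduces the formula for the
Hilbert series. Section \ref{sec:Laurent}, which needs only Lemma
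\ref{lem:Fixed} from Section \ref{sec:Hilb}, computes the Laurent coefficients.
Our conventions for Schur polynomials are in Appendix \ref{ap:Schur}.


\section{Background}
\label{sec:Background}

Let $\Sp^1$ act on $V=\C^n$ with nonzero \emph{weight vector}
$A=(a_1,\dots,a_n)\in\Z^n$. The moment map is the invariant quadratic
polynomial $J=\frac12\sum_j a_jz_j\overline{z}_j$, and the \emph{symplectic
quotient} is $M_0=J^{-1}(0)/\Sp^1$. The \emph{on-shell Hilbert series}
$\Hilb_A^{\on}(x)$ is the Hilbert series of the finitely generated graded
algebra
\[
    \R[V]^{\Sp^1}\big/\big(J\,\R[V]\cap\R[V]^{\Sp^1}\big)
    =\R[V]^{\Sp^1}\big/J\,\R[V]^{\Sp^1},
\]
and hence is a rational function. When weights of both signs occur, this is the
algebra of regular functions on $M_0$.

As $J$ is not a zero divisor, passing to the quotient multiplies the Hilbert
series of $\R[V]^{\Sp^1}$ by $1-x^2$. The latter series counts the monomials of
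weight zero in the $z_j$ and $\overline{z}_j$. This gives Molien's formula
\begin{equation}
\label{eq:Molien}
    \Hilb_A^{\on}(x)
    =\frac{1-x^2}{2\pi\sqrt{-1}}\oint_{|z|=1}
    \frac{dz}{z\prod_{j=1}^n(1-xz^{a_j})(1-xz^{-a_j})},
    \qquad |x|<1.
\end{equation}
The right side depends only on the $|a_j|$, so \emph{we assume from now on that
$a_j\ge0$ for all $j$}. Thus our $A$ is the vector $\boldsymbol\alpha$ of
\cite[Theorem 5.1]{HS}. Weights may be repeated and may be zero. Throughout, we
write
\[
    x=e^{-t}\qquad\text{and}\qquad x^w=e^{-tw}\quad\text{for } w\in\C.
\]


\section{The Hilbert series as a sum of residues}
\label{sec:Hilb}

The first of the two formulas reads as follows.

\begin{theorem}[{\cite[Theorem 3.1]{HS}}]
\label{thrm:Hilb}
For every nonzero weight vector $A$,
\begin{equation}
\label{eq:Hilb}
    \Hilb_A^{\on}(x)
    =\lim_{C\to A}\sum_{i:\,a_i>0}\;\sum_{\zeta^{a_i}=1}
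    \frac{1}{c_i\prod\limits_{j\ne i}
        (1-\zeta^{a_j}x^{1+c_j/c_i})(1-\zeta^{-a_j}x^{1-c_j/c_i})},
\end{equation}
where $C=(c_1,\dots,c_n)$ runs through real vectors with pairwise distinct
$|c_i|$. This is an identity of meromorphic functions: it holds for all $t$
outside a closed discrete subset of the imaginary axis.
\end{theorem}


\subsection{Fixing the poles}

Consider the finite sets
\[
    P=\{1/a_j : a_j>0\}
    \qquad\text{and}\qquad
    R=\{\zeta : \zeta^{a_j}=1\text{ for some }a_j>0\}.
\]
For $\zeta\in R$ and $C\in\R^n$, put
\[
    F_{\zeta,C}(u)=\prod_{j=1}^n
    \frac{1}{(1-\zeta^{a_j}x^{1+c_ju})(1-\zeta^{-a_j}x^{1-c_ju})}.
\]

\begin{lemma}
\label{lem:Fixed}
If $\Real t>0$, then
\begin{equation}
\label{eq:Fixed}
    \Hilb_A^{\on}(x)
    =-t(1-x^2)\sum_{\zeta\in R}\sum_{p\in P}\Res_{u=p}F_{\zeta,A}(u).
\end{equation}
\end{lemma}

\begin{proof}
The differential form in Equation \eqref{eq:Molien} is regular at $z=0$ because
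$A\ne0$. Its poles in the unit disk solve $z^{a_j}=x$ for some $a_j>0$, so they
are among the points $\zeta x^p$ with $(\zeta,p)\in R\times P$. These points
lie in the disk and are pairwise distinct, since $|x|^p$ determines $p$. To
take the residue at $\zeta x^p$, use the local coordinate $u$ defined by
$z=\zeta x^u$. As $dz/z=-t\,du$, the form becomes $-tF_{\zeta,A}(u)\,du$.
\end{proof}


\subsection{Varying the weights: Proof of Theorem \ref{thrm:Hilb}}

Let $E$ be the set of $t$ for which one of the finitely many expressions
$1-\zeta^{\pm a_j}x^{1\pm a_jp}$ with $\zeta\in R$, $p\in P$, and
$1\pm a_jp\ne0$ vanishes. It is a closed discrete subset of the imaginary axis
and contains $0$. Fix $t_0\notin E$.

At $(t,C,u)=(t_0,A,p)$, the only factors in the denominator of $F_{\zeta,C}$
that vanish are the $1-x^{1-c_iu}$ with $a_i=1/p$ and $\zeta^{a_i}=1$. Choose a
small positively oriented circle $\Gamma_p$ about $p$. For $(t,C)$ near
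$(t_0,A)$, the function $F_{\zeta,C}$ then has no pole on $\Gamma_p$, and its
poles inside $\Gamma_p$ are the points $1/c_i$ for these $i$.

If the $c_i$ are distinct, these poles are simple. At $u=1/c_i$, the factor
$1-x^{1-c_iu}$ has derivative $-tc_i$ and the factor $1-x^{1+c_iu}$ equals
$1-x^2$. Hence the double sum in Equation \eqref{eq:Hilb} is
\[
    -\frac{t(1-x^2)}{2\pi\sqrt{-1}}
    \sum_{\zeta\in R}\sum_{p\in P}\oint_{\Gamma_p}F_{\zeta,C}(u)\,du.
\]
This expression is continuous in $C$ and holomorphic in $t$ near $(t_0,A)$,
whether or not the $c_i$ are distinct. So the limit in Equation \eqref{eq:Hilb}
exists, equals the right side of Equation \eqref{eq:Fixed}, and is holomorphic
on the connected set $\C\setminus E$. By Lemma \ref{lem:Fixed} and the identity
theorem, it is $\Hilb_A^{\on}(e^{-t})$. \qed


\section{Laurent expansion at $x=1$}
\label{sec:Laurent}

Let $A_{\widehat j}$ be the vector $A$ with $a_j$ omitted, let
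$g_j=\gcd(A_{\widehat j})$, and let $S=\sum_ja_j^2$. We now come to the main
theorem.

\begin{theorem}[{\cite[Theorem 5.1]{HS}}]
\label{thrm:Laurent}
Suppose that $\gcd(A)=1$ and that at least two weights are nonzero. Then
$\Hilb_A^{\on}(x)=\sum_{k\ge0}\gamma_k(1-x)^{k+2-2n}$ near $x=1$, where
\begin{align*}
    \gamma_0
    &=\frac{s_{(n-2,n-2,n-3,\dots,1,0)}(A)}{s_{(n-1,n-2,\dots,1,0)}(A)},
    \qquad\qquad \gamma_1=0,
    \\
    \gamma_2=\gamma_3
    &=\frac{\gamma_0}{12}
    +\frac{S}{12}\,
     \frac{s_{(n-3,n-3,n-3,n-4,\dots,1,0)}(A)}{s_{(n-1,n-2,\dots,1,0)}(A)}
    \\
    &\qquad+\sum_{j=1}^n\frac{g_j^2-1}{12}\,
     \frac{s_{(n-3,n-3,n-4,\dots,1,0)}(A_{\widehat j})}
          {s_{(n-2,n-3,\dots,1,0)}(A_{\widehat j})}.
\end{align*}
A quotient with vanishing denominator, which occurs only if two or more weights
are zero, is understood as a limit from vectors with positive entries.
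\end{theorem}

\begin{corollary}[{\cite[Corollary 5.2]{HS}}]
\label{cor:Positive}
In this situation, $\gamma_0>0$ and $\gamma_2=\gamma_3>0$.
\end{corollary}

\begin{remark}
The assumption of two nonzero weights is implicit in \cite{HS}, as the
expression for $\gamma_2$ is undefined without it. Up to order, it excludes only
$A=(1,0,\dots,0)$. There $\Hilb_A^{\on}(x)=(1-x)^{2-2n}$, so $\gamma_0=1$ and
all other coefficients vanish.
\end{remark}


\subsection{The coefficients as integrals}

For $k\in\{0,1\}$ and a vector $C$ of nonnegative real numbers with more than
$k$ nonzero entries, set
\begin{equation}
\label{eq:Ik}
    I_k(C)
    =\frac1\pi\int_{-\infty}^{\infty}\frac{v^{2k}\,dv}{\prod_j(1+c_j^2v^2)}
    =-\frac{1}{\pi\sqrt{-1}}\oint_\Gamma
      \frac{(-u^2)^k\,du}{\prod_j(1-c_j^2u^2)}.
\end{equation}
Here $\Gamma$ is any positively oriented circle in the half plane $\Real u>0$
that encloses the points $1/c_j$ with $c_j\neq0$. For the second equality, put
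$u=\sqrt{-1}\,v$ and close the path to the right; the integrand is
$O(|u|^{-2})$. The first integral shows that $I_k(C)$ is positive and, by
dominated convergence, continuous in $C$.

\begin{lemma}
\label{lem:Integrals}
For $A$ as in Theorem \ref{thrm:Laurent}, the expansion has the stated form
with $\gamma_0=I_0(A)$, $\gamma_1=0$, and
\begin{equation}
\label{eq:Gamma2}
    \gamma_2=\gamma_3=\frac1{12}
    \Big(I_0(A)+S\,I_1(A)+\sum_{j=1}^n(g_j^2-1)\,I_0(A_{\widehat j})\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $|\lambda|=1$, let
\[
    K(\lambda,w)
    =\frac{(1-x)^2}{(1-\lambda x^{1+w})(1-\lambda^{-1}x^{1-w})}
    =\frac{e^t+e^{-t}-2}{e^t+e^{-t}-\lambda e^{-tw}-\lambda^{-1}e^{tw}}.
\]
The last numerator is $t^2+t^4/12+\cdots$. The last denominator is
$(1-w^2)t^2+(1-w^4)t^4/12+\cdots$ if $\lambda=1$, and is $|1-\lambda|^2+O(t)$
otherwise. So $K$ is holomorphic in $(t,w)$ near every point with $t=0$ and
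$w\ne\pm1$, and there
\begin{equation}
\label{eq:K}
    K(\lambda,w)=
    \begin{cases}
        \dfrac{1-w^2t^2/12}{1-w^2}+O(t^4) & \text{if }\lambda=1,\\[3mm]
        \dfrac{t^2}{|1-\lambda|^2}+O(t^3) & \text{if }\lambda\ne1.
    \end{cases}
\end{equation}

Fix a circle $\Gamma$ as above that encloses $P$. For small $t>0$, the numbers
$t(1\pm a_ju)$ are uniformly small on and inside $\Gamma$. Hence a factor in
the denominator of $F_{\zeta,A}$ can vanish there only if $\zeta^{a_j}=1$ and
$a_ju=1$, that is, only at points of $P$. Since $(1+x)/(1-x)=\coth(t/2)$, Lemma
\ref{lem:Fixed} becomes
\begin{equation}
\label{eq:Waves}
    (1-x)^{2n-2}\Hilb_A^{\on}(x)
    =\frac t2\coth\Big(\frac t2\Big)\sum_{\zeta\in R}W_\zeta(t),
\end{equation}
where
\[
    W_\zeta(t)=-\frac1{\pi\sqrt{-1}}\oint_\Gamma\;
    \prod_{j=1}^nK(\zeta^{a_j},a_ju)\,du.
\]
We have $a_ju\ne\pm1$ on the compact set $\Gamma$. Thus each $W_\zeta$ is
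holomorphic at $t=0$ and may be expanded under the integral sign. Moreover, $K$
is unchanged by $(t,\lambda)\mapsto(-t,\lambda^{-1})$ and $R$ is closed under
inversion, so the right side of Equation \eqref{eq:Waves} is even in $t$.

For $\zeta=1$, Equations \eqref{eq:Ik} and \eqref{eq:K} give
\[
    W_1(t)=I_0(A)+\frac{S\,I_1(A)}{12}\,t^2+O(t^4).
\]
If $\zeta\ne1$, then $\zeta^{a_j}\ne1$ for some $j$, because $\gcd(A)=1$. If
there are two such $j$, then $W_\zeta(t)=O(t^4)$. If there is only one, then
\[
    W_\zeta(t)=\frac{I_0(A_{\widehat j})}{|1-\zeta^{a_j}|^2}\,t^2+O(t^3).
\]
For given $j$, the $\zeta$ of this last kind are the $g_j$th roots of unity
other than $1$. They are permuted by $\zeta\mapsto\zeta^{a_j}$, since
$\gcd(a_j,g_j)=1$. Their contributions are summed by
\[
    \sum_{\lambda^g=1,\ \lambda\ne1}\frac1{|1-\lambda|^2}
    =\frac1g\sum_{m=0}^{g-1}m^2-\Big(\frac{g-1}2\Big)^2
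    =\frac{g^2-1}{12},
\]
which is Parseval's identity for the sequence $0,1,\dots,g-1$, because
$\frac1g\sum_{m=0}^{g-1}m\lambda^m=1/(\lambda-1)$ for these $\lambda$.

As $\frac t2\coth\frac t2=1+t^2/12+O(t^4)$, the even function in Equation
\eqref{eq:Waves} is therefore $I_0(A)+Bt^2+O(t^4)$, where $B$ is the right side
of Equation \eqref{eq:Gamma2}. It remains to substitute
\[
    t^2=(\log x)^2=(1-x)^2+(1-x)^3+O\big((1-x)^4\big). \qedhere
\]
\end{proof}

Corollary \ref{cor:Positive} follows at once, since the integrals are positive
and $g_j\ge1$.


\subsection{Evaluating the integrals: Proof of Theorem \ref{thrm:Laurent}}

By Lemma \ref{lem:Integrals} and the continuity of the $I_k$, it suffices to
prove the following lemma and apply it in $n$ and in $n-1$ variables.

\begin{lemma}
\label{lem:Schur}
Let $C\in\R^n$ have positive entries. Then, for $n\ge1$ and $n\ge2$
respectively,
\[
    I_0(C)=\frac{s_{(n-2,n-2,n-3,\dots,1,0)}(C)}{s_{(n-1,n-2,\dots,1,0)}(C)},
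    \qquad
    I_1(C)=\frac{s_{(n-3,n-3,n-3,n-4,\dots,1,0)}(C)}
                {s_{(n-1,n-2,\dots,1,0)}(C)}.
\]
\end{lemma}

\begin{proof}
We use the notation of Appendix \ref{ap:Schur}. Both sides are continuous in
$C$, so we may assume that the $c_i$ are distinct. Summing the residues in
Equation \eqref{eq:Ik} gives
\[
    I_k(C)
    =(-1)^k\sum_{i=1}^n\frac{c_i^{2n-3-2k}}{\prod_{j\ne i}(c_i^2-c_j^2)}
    =(-1)^k\,\frac{D_{(2n-3-2k,\,2n-4,\,2n-6,\dots,0)}}{D_{2\delta}}.
\]
The second equality is the expansion of the numerator along its first column,
whose minors are Vandermonde determinants in the $c_j^2$. For $k=0$, the
numerator is $D_{2\delta-e_1}$. For $k=1$, exchanging the first two columns
absorbs the sign and gives $D_{2\delta-2e_1-e_2}$. Dividing numerator and
denominator by $D_\delta$ yields $s_{\delta-e_1}/s_\delta$ and
$s_{\delta-2e_1-e_2}/s_\delta$, as claimed.
\end{proof}

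\begin{remark}
For the completely degenerate vector $A=(1,1,1)$, we have $I_0(A)=3/8$ and
$I_1(A)=1/8$, so $\gamma_0=3/8$ and $\gamma_2=1/16$. This agrees with the series
$(1+4x^2+x^4)/(1-x^2)^4$ of \cite[Section 5.3]{HS}. For $A=(4,5,20)$, we find
$\gamma_0=1/27$ and
\[
    \gamma_2=\frac1{12}\Big(\frac1{27}+\frac{441}{5400}
        +\frac{24}{25}+\frac{15}{24}\Big)=\frac{23}{162},
\]
as in \cite[Section 7]{HS}.
\end{remark}


\appendix

\section{Conventions for Schur polynomials}
\label{ap:Schur}

For $\mu\in\Z^n$, let $D_\mu=\det(c_i^{\mu_j})_{1\le i,j\le n}$, and let
$\delta=(n-1,n-2,\dots,0)$. Then $D_\delta=\prod_{i<j}(c_i-c_j)$ is the
Vandermonde determinant. For weakly decreasing $\rho\in\Z^n$, one defines
\[
    s_\rho(C)=D_{\rho+\delta}/D_\delta;
\]
see \cite[Section I.3]{Macdonald}. This is a polynomial if $\rho_n\ge0$ and a
Laurent polynomial in general. In particular,
$s_\delta(C)=D_{2\delta}/D_\delta=\prod_{i<j}(c_i+c_j)$.

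With $e_1,e_2$ the first two standard basis vectors, the other indices used
above are
\begin{align*}
    (n-2,n-2,n-3,\dots,1,0)&=\delta-e_1,\\
    (n-3,n-3,n-3,n-4,\dots,1,0)&=\delta-2e_1-e_2.
\end{align*}
The right sides fix the meaning for small $n$: the first is $(-1)$ when $n=1$,
and the second is $(-1,-1)$ when $n=2$.


\end{document}
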